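\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,geometry,natbib,indentfirst,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Learning to Agree Requires Expected Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We determine which decision rules lead like-minded Bayesian agents to consensus on every strongly connected network. They are exactly the rules that maximize a lexicographic expected utility. For polyhedral rules, three agents on a directed cycle already provide a complete test, up to the treatment of ties. When agents may break ties freely, we also determine the networks on which agreement forces ordinary expected utility. They are exactly the networks with a non-trivial \textit{clock}, a consistent assignment of delays to links.
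\end{abstract}

\section{Introduction}\label{sec:introduction}

Agents who share a prior and a decision rule, and who keep reporting their decisions to one another, may or may not end up deciding alike. The outcome depends on the network and on the rule. Which rules ensure consensus? Public reports of posterior probabilities lead to agreement \citep{aumann,gp}, and the only property of posteriors needed for this is the sure-thing principle \citep{cave,bacharach}. One-way links change the picture: \citet{pk} found a rule that obeys the principle and leaves three agents on a directed cycle in permanent disagreement. Two lines of work followed. The first keeps the sure-thing principle and restricts the network \citep{krasucki,mf,crescenzi}. It was completed by \citet{sugiura}, who showed that the principle suffices precisely on the \textit{pseudo-reciprocal} networks. The second admits every strongly connected network and restricts the rule. To our knowledge, it has produced only sufficient conditions: the convexity condition of \citet{pk}, and expected utility maximization \citep{gk,menager,rsv}.

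Our main contribution completes the second line. A rule that maps posterior beliefs to decisions ensures consensus on every strongly connected network if and only if it maximizes a lexicographic expected utility (Theorem~\ref{thm:rules}). The set of decisions is arbitrary, and we assume no continuity and no underlying preference relation. Expected utility is therefore not just a convenient hypothesis in the literature on agreement in directed networks. It is implied by that literature's conclusion. Corollary~\ref{cor:priorfree} gives a version in which not even probabilities are assumed.

A second contribution is to show that a single network can force expected utility, and to say which networks do. Here we consider \textit{polyhedral} rules, which divide the beliefs into finitely many convex regions of full dimension. If agents may break ties as they please, a network forces expected utility if and only if it has a non-trivial clock (Theorem~\ref{thm:clock}). If they break ties alike, a strict clock forces lexicographic expected utility away from ties (Theorem~\ref{thm:winding}). Both results cover the directed triangle. Hence a polyhedral rule that works for three agents on a cycle works on every strongly connected network, once its ties are suitably broken.

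Several ingredients are known. Sufficiency is the imitation argument of \citet{gk}, \citet{menager} and \citet{rsv}. \citet{go} characterized the belief-dependent choices of a single agent that expected utility can rationalize, and \citet{ls} and \citet{pivato} study the corresponding representations in forecasting and in voting. Our separation arguments are of the kind used by \citet{scott} and, for no-trade results, by \citet{morris} and \citet{samet}. One local-to-global step is in the spirit of \citet{sy}. What is new is that every failure of representability can be turned into lasting disagreement on a network, and that clocks determine the networks on which this can be done.

Section~\ref{sec:preliminaries} sets out the model, and Section~\ref{sec:definitions} introduces lexicographic expected utility and clocks. The results are in Section~\ref{sec:results} and their proofs in Section~\ref{sec:proofs}.

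\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basic notions}

A \emph{network} is a directed graph $g$ without loops on a set of agents $I=\{1,\ldots,n\}$, where $n\geq2$. A link $j\to i$ means that $i$ hears from $j$. Let $S(i):=\{j:j\to i\}$ and $N_i:=S(i)\cup\{i\}$. The network is \emph{strongly connected} if a directed path leads from each agent to each other agent. In that case every link lies on a directed cycle.

Let $\Theta$ be a finite set of \emph{fundamentals}, $\Delta(\Theta)$ the set of beliefs over it, and $D$ a non-empty set of decisions. A \emph{rule} is any function $\varphi:\Delta(\Theta)\to D$. We extend it to non-zero vectors $m\in\R_+^\Theta$ by $\varphi(m):=\varphi(m/|m|)$, where $|m|:=\sum_\theta m(\theta)$.

An \emph{information structure} consists of a finite state space $\Omega$, a common prior $\mu$ with full support, and a map $\boldsymbol\theta:\Omega\to\Theta$. An agent who knows the event $E$ decides $f(E):=\varphi(\mu(\boldsymbol\theta\in\cdot\mid E))$. The \emph{sure-thing principle} (STP) requires that $f(E\cup E')=d$ whenever $E$ and $E'$ are disjoint and $f(E)=f(E')=d$. It holds in every information structure if and only if each level set $\varphi^{-1}(d)$ is convex.

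\subsection{Communication and updating}

Agent $i$ has a partition $\Pi_i$ of $\Omega$. At state $\omega$ her posterior is $p_i(\omega):=\mu(\boldsymbol\theta\in\cdot\mid\Pi_i(\omega))$ and her decision is $x_i(\omega):=\varphi(p_i(\omega))$. In each round she hears the decisions of the agents in $S(i)$ and refines $\Pi_i$ by the level sets of the maps $x_j$, $j\in S(i)$. This is the process studied by \citet{sugiura}. As $\Omega$ is finite, it comes to rest, and it is at rest exactly when
\begin{equation}\label{eq:rest}
x_j\text{ is constant on each cell of }\Pi_i\qquad\text{for all }i\in I\text{ and }j\in N_i.
\end{equation}
A \emph{steady state} of $\varphi$ is an information structure together with partitions for which the decisions $x_i=\varphi(p_i)$ satisfy \eqref{eq:rest}. Any steady state is itself a possible starting point of the process.

\subsection{Consensus}

\begin{definition}
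A rule \emph{ensures consensus} on $g$ if $x_1=\cdots=x_n$ in each of its steady states.
\end{definition}

Two of our theorems concern a class of rules for which ties can be defined without reference to a utility function. A rule is \emph{polyhedral} if $D$ is finite and every level set is convex and has non-empty interior in $\Delta(\Theta)$. Such a rule satisfies STP. Write $C_d$ for the closure of $\varphi^{-1}(d)$, and let
\[
\Phi(p):=\{d\in D:p\in C_d\}
\]
be the set of decisions \emph{admissible} at $p$. The belief $p$ is a \emph{tie} if $\Phi(p)$ has more than one element. A steady state is \emph{tie-free} if no posterior in it is a tie.

In a steady state all agents break ties alike. Much of the social learning literature instead lets each agent choose any admissible decision. A \emph{free steady state} consists of an information structure, partitions, and maps $x_i:\Omega\to D$ that satisfy \eqref{eq:rest} and $x_i(\omega)\in\Phi(p_i(\omega))$ for all $i$ and $\omega$. Agents may then differ at a tie, and the appropriate notion of agreement is the local indifference of \citet{mf}.

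\begin{definition}
A polyhedral rule \emph{ensures local indifference} on $g$ if, in every free steady state, $x_j(\omega)\in\Phi(p_i(\omega))$ for every link $j\to i$ and every state $\omega$.
\end{definition}

\section{Expected utility and clocks}\label{sec:definitions}

\subsection{Lexicographic expected utility}

By an \emph{ordered vector space} we mean a real vector space with a total order that is preserved by translations and by positive scalars. Every finite-dimensional one is isomorphic to some $\R^L$ with the lexicographic order \citep{hw}.

\begin{definition}\label{def:leu}
A rule $\varphi$ is a \emph{lexicographic expected utility rule} if there are an ordered vector space $V$ and a function $u:D\times\Theta\to V$ such that, for every belief $p$, the decision $\varphi(p)$ is the unique maximizer of $\sum_\theta p(\theta)u(d,\theta)$ over $d\in D$.
\end{definition}

For finite $D$ we may take $V=\R^L$. The agent then maximizes the expectation of one utility, breaks ties by the expectation of a second, and so on. Ordinary expected utility with a fixed priority order among tied decisions is the case in which the second utility does not depend on $\theta$. We call a polyhedral rule an \emph{expected utility rule} if there are vectors $u_d\in\R^\Theta$ such that $\Phi(p)=\argmax_d u_d\cdot p$ for all $p$.

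STP does not imply either representation. The following rule adapts the twisted triangle familiar from the theory of polyhedral subdivisions \citep{drs}.

\begin{example}[The twisted rule]\label{ex:twist}
Let $\Theta=\{0,1,2\}$, with addition modulo $3$, and let $D=\{*,0,1,2\}$. Decision $*$ is to do nothing. Project $d\in\{0,1,2\}$ pays $3$ if $\theta=d$ and $-2$ otherwise, so its expected return is $\ell_d\cdot p=5p(d)-2$. The three returns sum to $-1$, so at most two are positive. Fix $\rho\geq1$. The rule $\varphi_\rho$ chooses $*$ if no return is positive, and the profitable project if there is just one. If both $d$ and $d+1$ are profitable, it chooses $d$ when $\rho\,\ell_d\cdot p>\ell_{d+1}\cdot p$, chooses $d+1$ under the reverse inequality, and takes the smaller label under equality. Each level set is cut out by three linear inequalities, and $\varphi_\rho$ is polyhedral. For $\rho=1$ it maximizes expected return. For $\rho>1$ each project is favored over the next.

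Take $\rho=3$ and the triangle $1\to2\to3\to1$. A state specifies a profile of three decisions and a fundamental. For each project $d$, give the profile $(*,d+1,d)$ and each of its cyclic shifts the weights $(5,6,0)$ on the fundamentals $(d,d+1,d+2)$. Give $(*,*,d)$ and each of its cyclic shifts the weights $(7,6,7)$. Let the prior be proportional to the weights, and let each agent know her own entry of the profile and her sender's. Her possible situations are as follows.
\[
\begin{array}{ccccc}
\text{sender} & \text{own entry} & m\text{ on }(d,d+1,d+2) & (\ell_d\cdot m,\ \ell_{d+1}\cdot m,\ \ell_{d+2}\cdot m) & \varphi_3(m)\\ \hline
d+1 & d & (5,6,0) & (3,8,-22) & d\\
d & * & (12,12,7) & (-2,-2,-27) & *\\
* & d & (13,6,12) & (3,-32,-2) & d\\
* & * & (20,20,20) & (-20,-20,-20) & *
\end{array}
\]
Every agent chooses her own entry. This is a tie-free steady state, and there is no state at which the three agents agree.
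\end{example}

\subsection{Clocks}

\begin{definition}\label{def:clock}
A \emph{clock} on $g$ is a function $\tau:I\times I\to\R$ with $\tau(j,i)=-\tau(i,j)$ such that $\tau(j,i)\geq0$ for every link $j\to i$ and
\begin{equation}\label{eq:additive}
\tau(a,b)+\tau(b,c)=\tau(a,c)\qquad\text{whenever }a,b,c\in N_k\text{ for some }k\in I.
\end{equation}
The clock is \emph{non-trivial} if it is positive on some link, and \emph{strict} if it is positive on every link.
\end{definition}

One may read $\tau(j,i)$ as the amount of time by which $j$ is ahead of $i$. Condition \eqref{eq:additive} lets each agent place herself and her senders on a time line, and all agents who observe a given pair assign it the same gap. These local time lines need not fit into a global one, since the delays around a cycle may have a positive sum. Whether a non-trivial or a strict clock exists is decided by a linear program.

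Partition the agents into at least two groups, and link one group to another if some member of the first sends to some member of the second. The result is a \emph{quotient} of $g$. We call $g$ \emph{winding} if it has a quotient with a strict clock. The quotient may be $g$ itself.

\begin{example}\label{ex:clocks}
(a) Put $n$ agents on a ring and let each hear from her $k$ predecessors, where $1\le k<n/2$. Signed distance along the shorter arc is a strict clock. In particular, directed cycles with $n\geq3$ are winding. So is any organization in which three departments report only to one another in a circle, whatever the links within departments.

(b) If no two of the sets $N_i$ share more than one agent, a strict clock is obtained by setting $\tau(j,i)=1$ on links and $\tau=0$ on unlinked pairs.

(c) Suppose that $g$ is strongly connected and any three agents lie in a common $N_k$. Then a clock satisfies $\tau(j,i)=\tau(1,i)-\tau(1,j)$, so it sums to zero around every cycle and is trivial. A uniformly random tournament has these properties with probability tending to one. Indeed, a given triple lies in no $N_k$ with probability at most $(7/8)^{n-3}$, and a given ordered pair is joined by no two-step path with probability $(3/4)^{n-2}$.
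\end{example}

\section{Results}\label{sec:results}

\subsection{The characterization}

\begin{theorem}\label{thm:rules}
For any rule $\varphi$, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $\varphi$ ensures consensus on every strongly connected network.
\item[\textnormal{(ii)}] $\varphi$ ensures consensus on every directed cycle.
\item[\textnormal{(iii)}] $\varphi$ is a lexicographic expected utility rule.
\end{enumerate}
If $D$ is finite, it suffices in \textnormal{(ii)} to take any one directed cycle with $n\geq|D|$ agents.
\end{theorem}

Theorem~\ref{thm:rules} is the counterpart, for rules, of the characterization of networks by \citet{sugiura}. To ensure consensus under all rules that satisfy STP, a connected network must be pseudo-reciprocal: repeated merging of two groups linked in both directions must reduce it to one group. To ensure consensus on all strongly connected networks, a rule must maximize a lexicographic expected utility.

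\begin{remark}
Finiteness of $\Omega$ only strengthens the necessity part. For finite $D$, sufficiency extends to arbitrary probability spaces, with $\sigma$-algebras in place of partitions and with agreement almost surely. One applies the proof of Lemma~\ref{lem:imitation} to the $L$ utilities in turn.
\end{remark}

The literature often works without a prior, taking as primitive a decision function $f$ that assigns a decision to each non-empty event. Steady states and consensus are then defined as above, with $x_i(\omega)=f(\Pi_i(\omega))$. Our characterization carries over if states can be duplicated. Say that a decision function $f'$ on $\Omega\times\{1,\ldots,r\}$ \emph{replicates} $f$ if $f'(E')=f(E)$ whenever the projection to $\Omega$ maps $E'$ one-to-one onto $E$. On all other events $f'$ is unrestricted.

\begin{corollary}\label{cor:priorfree}
Let $\Omega$ and $D$ be finite, and let $f$ be a decision function on $\Omega$. The following are equivalent:
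\begin{enumerate}
\item[\textnormal{(i)}] For every $r$, some decision function on $\Omega\times\{1,\ldots,r\}$ replicates $f$ and ensures consensus on every strongly connected network.
\item[\textnormal{(ii)}] There is $u:D\times\Omega\to\R$ such that, for every non-empty event $E$, the decision $f(E)$ is the unique maximizer of $\sum_{\omega\in E}u(d,\omega)$.
\end{enumerate}
\end{corollary}

Condition (ii) says that the agents act as if they had a common prior, updated it by Bayes' rule, and maximized a common state-dependent expected utility.

\subsection{Networks that force expected utility}

The cycle in Theorem~\ref{thm:rules} grows with the number of decisions. We now fix the network. With free tie-breaking the answer is exact, and the utility is real-valued.

\begin{theorem}\label{thm:clock}
Let $g$ be strongly connected.
\begin{enumerate}
\item[\textnormal{(i)}] If $g$ has a non-trivial clock, then a polyhedral rule ensures local indifference on $g$ if and only if it is an expected utility rule.
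\item[\textnormal{(ii)}] If $g$ has no non-trivial clock, then for all $\rho>1$ close enough to $1$, the twisted rule $\varphi_\rho$ ensures both local indifference and consensus on $g$. Yet it is not an expected utility rule, and it does not coincide away from ties with any lexicographic expected utility rule.
\end{enumerate}
\end{theorem}

Thus agreement on $g$ forces expected utility if and only if $g$ has a non-trivial clock. The idea of the proof is as follows. If the rule ensures local indifference, duality yields a system of bets that the agents find acceptable and that costs nothing in total. A clock allows a change of decision from $a$ to $b$ to travel through the network as a wave. The bets collected along the wave turn out to be the utility difference between $b$ and $a$.

\subsection{Common tie-breaking}

We return to consensus itself.

\begin{theorem}\label{thm:winding}
Let $g$ be strongly connected and winding. For a polyhedral rule $\varphi$, the following are equivalent:
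\begin{enumerate}
\item[\textnormal{(i)}] The agents agree in every tie-free steady state of $\varphi$ on $g$.
\item[\textnormal{(ii)}] Some lexicographic expected utility rule coincides with $\varphi$ at every belief that is not a tie.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:rules}, this shows that the smallest one-way cycle is a complete test. If a polyhedral rule ensures consensus on the directed triangle, then, after a change at ties only, it ensures consensus on every strongly connected network.

The utilities in (ii) are found recursively. The first divides the decisions into classes, the second divides each class, and so on. For face-to-face subdivisions this is the recursive regularity of \citet{jr}, which is strictly weaker than representability by one utility.

For polyhedral rules we therefore have three regimes. On connected pseudo-reciprocal networks, every such rule ensures consensus \citep{sugiura}. On winding networks, only lexicographic expected utility rules do, up to ties. Almost all tournaments lie between the two. They are not pseudo-reciprocal, so STP alone is not enough, but by Example~\ref{ex:clocks}(c) and Theorem~\ref{thm:clock}(ii) expected utility is not needed. With common tie-breaking, we leave unclassified the networks that have a non-trivial clock and are neither winding nor pseudo-reciprocal.

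\begin{example}
The treatment of ties can decide between the two extreme regimes. Take the links $1\leftrightarrow2\leftrightarrow3$, $4\leftrightarrow5\leftrightarrow6$, $3\to4$ and $6\to1$. This network is pseudo-reciprocal, so STP suffices when ties are broken alike. It also has the non-trivial clock with $\tau(3,4)=\tau(3,5)=1$ and $\tau=0$ on all other unordered pairs. When ties are broken freely, every polyhedral rule other than an expected utility rule therefore has a free steady state in which some agent hears a decision that is inadmissible at her own belief.
\end{example}

\section{Proofs}\label{sec:proofs}

All sufficiency statements for expected utility come from Lemma~\ref{lem:imitation}. The necessity part of Theorem~\ref{thm:rules} and of Corollary~\ref{cor:priorfree} rests on Lemma~\ref{lem:cycle}. Section~\ref{sec:waves} constructs a utility from a clock, for use in Theorems~\ref{thm:clock}(i) and \ref{thm:winding}. Section~\ref{sec:twist} prepares Theorem~\ref{thm:clock}(ii).

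\subsection{Steady states}

The first lemma is the known imitation argument, stated for ordered vector spaces.

\begin{lemma}\label{lem:imitation}
Let $g$ be strongly connected, and let $u:D\times\Theta\to V$ take values in an ordered vector space. Suppose that \eqref{eq:rest} holds and that each $x_i(\omega)$ maximizes expected utility at $p_i(\omega)$. Then so does $x_j(\omega)$, for every link $j\to i$.
\end{lemma}

\begin{proof}
On a cell of $\Pi_i$ both $x_i$ and $x_j$ are constant, so the conditional expectation of $u(x_i,\boldsymbol\theta)-u(x_j,\boldsymbol\theta)$ is non-negative. Weight these terms by the probabilities of the cells, and sum over the cells and over the links of a directed cycle through $j\to i$. The sum telescopes to zero, so every term is zero.
\end{proof}

A \emph{weighting} is a finitely supported function $P:D^I\to\R_+^\Theta$. Its marginal at agent $i$ is
\[
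P_i(z):=\sum_{x:\,x_{N_i}=z}P(x),\qquad z\in D^{N_i}.
\]
A non-zero weighting defines a state space $\Omega:=\{(x,\theta):P(x)(\theta)>0\}$ with prior proportional to $P$. Let $\Pi_i$ be generated by $x_{N_i}$, as in the separating environment of \citet{sugiura}. The coordinate maps $x_i$ satisfy \eqref{eq:rest}, and the posterior of agent $i$ on the cell $z$ is proportional to $P_i(z)$. This proves the following.

\begin{lemma}\label{lem:weighting}
A non-zero weighting defines a steady state with decisions $x_i$ if $\varphi(P_i(z))=z_i$ whenever $P_i(z)\neq0$. For a polyhedral rule, it defines a free steady state if $z_i$ is admissible at $P_i(z)/|P_i(z)|$ whenever $P_i(z)\neq0$.
\end{lemma}

\begin{lemma}\label{lem:convex}
If $\varphi$ ensures consensus on some network, then $\varphi(m)=\varphi(m')=d$ implies $\varphi(m+m')=d$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the disjoint union of two events on which the prior weights of the fundamentals are proportional to $m$ and $m'$, with a common factor. Agent $1$ knows which event occurs, and the others know nothing. Agent $1$ always chooses $d$ and the others always choose $\varphi(m+m')$. Constant decisions satisfy \eqref{eq:rest}, so the two must be equal.
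\end{proof}

A \emph{balanced list} is a non-empty finite list of triples $(m_k,e_k,d_k)$, with $m_k\in\R_+^\Theta\setminus\{0\}$ and distinct decisions $e_k$ and $d_k$, such that
\begin{equation}\label{eq:balance}
\sum_{k:\,d_k=d}m_k=\sum_{k:\,e_k=d}m_k\qquad\text{for every }d\in D.
\end{equation}

\begin{lemma}\label{lem:cycle}
Suppose that at most $n$ decisions occur in a balanced list. On the directed cycle $1\to\cdots\to n\to1$ there is a weighting $P$, non-zero at some non-constant profile, such that every $P_i(z)$ is a non-negative integer combination of the vectors $m_k$ with $d_k=z_i$. If the $m_k$ are integer vectors, $P$ can be chosen integer-valued.
\end{lemma}

\begin{proof}
For $e\neq d$, let $\nu(e,d)$ be the sum of the $m_k$ with $(e_k,d_k)=(e,d)$. By \eqref{eq:balance}, for each $\theta$ the numbers $\nu(e,d)(\theta)$ form a circulation on the decisions. Decompose it into simple directed cycles with positive weights, which can be taken to be integers if the $m_k$ are integer vectors. Each of these cycles has length between $2$ and $n$. Repeat its first vertex as often as needed to obtain a closed walk $(y_1,\ldots,y_n)$. For each of the $n$ cyclic shifts $x$ of this walk, add the weight of the cycle to $P(x)(\theta)$. These profiles are non-constant.

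Fix $i$. As $x$ runs through the shifts, $(x_{i-1},x_i)$ runs through the $n$ steps of the walk. Hence the marginal of $P$ at $(x_{i-1},x_i)=(e,d)$ is $\nu(e,d)$ when $e\neq d$. At $(d,d)$ it is a vector $\kappa(d)$ that does not depend on $i$. Let $\sigma(d):=\sum_{k:\,d_k=d}m_k$. If $\kappa(d)(\theta)>0$, then $d$ lies on one of the cycles for $\theta$, and so $\sigma(d)(\theta)>0$. We can therefore choose a positive integer $M$ with $M\sigma(d)\geq\kappa(d)$ for all $d$. Add $M\sigma(d)-\kappa(d)$ to the weight of the constant profile $(d,\ldots,d)$. The marginal at $(d,d)$ becomes $M\sigma(d)$, and the other marginals are unchanged.
\end{proof}

\subsection{Trades and waves}\label{sec:waves}

Fix a polyhedral rule. From now on we identify $C_d$ with the closed convex cone that it generates in $\R^\Theta$. These cones have non-empty interiors and cover $\R_+^\Theta$, and the interior of one meets none of the others. For a cone $C$, let $C^*:=\{v:v\cdot m\geq0\text{ for all }m\in C\}$. We shall often use the fact that a linear form which is non-negative on an open set and vanishes at one of its points is zero. In particular, a sum of elements of $C_d^*$ is zero only if every term is zero.

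For $a\neq b$, choose a non-zero separating vector $v(a,b)\in C_b^*\cap(-C_a^*)$, and put $v(a,a):=0$. The cone $\{m\geq0:v(a,b)\cdot m\geq0\text{ for all }a\}$ contains $C_b$, and its interior meets no $C_a$ with $a\neq b$. It therefore equals $C_b$, which is thus a polyhedral cone.

Call a non-empty set $B\subseteq D$ \emph{convex} if $C_B:=\bigcup_{d\in B}C_d$ is convex. The set $D$ is convex. Fix a convex $B$. A non-empty set $T\subseteq B$ is \emph{touching} if the cones $C_d$, $d\in T$, have a common point in $\inte C_B$. A profile is touching if its set of values is. Singletons are touching. Since $\inte C_B$ is connected, $B$ contains a touching pair whenever $|B|\geq2$.

\begin{definition}
A \emph{trade} on $B$ assigns a vector $\alpha_i(z)\in C_{z_i}^*$ to each agent $i$ and each touching $z\in B^{N_i}$, in such a way that
\[
\sum_{i\in I}\alpha_i(x_{N_i})\in-C_B^*\qquad\text{for every touching }x\in B^I.
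\]
\end{definition}

The vector $\alpha_i(z)$ is a bet on the fundamental that agent $i$ accepts at every belief at which her decision $z_i$ is admissible. Fix a trade $\alpha$ on $B$ and a clock $\tau$ for the rest of this subsection.

\begin{lemma}\label{lem:tight}
Let $p\in\inte C_B$ lie in $C_d$ for all $d\in T\subseteq B$. For every $x\in T^I$, we have $\alpha_i(x_{N_i})\cdot p=0$ for all $i$, and $\sum_i\alpha_i(x_{N_i})=0$. Moreover, each $\alpha_i$ vanishes at constant profiles.
\end{lemma}

\begin{proof}
The numbers $\alpha_i(x_{N_i})\cdot p$ are non-negative and have a non-positive sum, so they are zero. The form $\sum_i\alpha_i(x_{N_i})$ is non-positive on $C_B$ and vanishes at the interior point $p$, so it is zero. For the last claim, take $T=\{d\}$ and let $p$ range over $\inte C_d$.
\end{proof}

A \emph{history} from $a$ to $b$ in a touching set $T$ is a family $s=(s_j)_{j\in I}$ of right-continuous functions $s_j:\R\to T$ with finitely many jumps, all equal to $a$ near $-\infty$ and to $b$ near $+\infty$. At time $t$, agent $i$ sees the delayed profile
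\[
z_i^s(t):=\bigl(s_j(t-\tau(j,i))\bigr)_{j\in N_i}.
\]
The \emph{value} of the history is
\[
J(s):=\sum_{i\in I}\int_\R\alpha_i(z_i^s(t))\,dt.
\]
By Lemma~\ref{lem:tight}, the integrands vanish for large $|t|$. The \emph{wave} from $a$ to $b$ is the history in which every agent switches from $a$ to $b$ at time $0$. Denote its value by $w(a,b)$. Delays are non-negative, so in the wave each agent sees a constant profile before time $0$ and has own decision $b$ from then on. Hence
\begin{equation}\label{eq:wave}
w(a,b)\in C_b^*,\quad\text{and}\quad w(a,b)=0\text{ only if }\alpha_i(z_i^s(t))=0\text{ for all }i\text{ and }t,
\end{equation}
where $s$ is the wave.

\begin{lemma}\label{lem:value}
Every history from $a$ to $b$ in a touching set has value $w(a,b)$. If $\{a,b,c\}$ is touching, with repetitions allowed, then $w(a,b)+w(b,c)+w(c,a)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a history $s$ from $a$ to $a$ in $T$ has value zero.}
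For $A\subseteq I$, $y\in T^A$ and $R\subseteq A$, let $y^R\in T^I$ equal $y$ on $R$ and $a$ elsewhere. Define
\[
\alpha_{i,A}(y):=\sum_{R\subseteq A}(-1)^{|A\setminus R|}\,\alpha_i\bigl((y^R)_{N_i}\bigr).
\]
The terms cancel in pairs if $A\not\subseteq N_i$, and also if $y_j=a$ for some $j\in A$. Lemma~\ref{lem:tight} gives $\alpha_{i,\emptyset}=0$ and
\begin{equation}\label{eq:components}
\sum_{i:\,A\subseteq N_i}\alpha_{i,A}(y)=0\qquad\text{for all }A\text{ and }y.
\end{equation}
By M\"obius inversion, $\alpha_i(z)=\sum_{A\subseteq N_i}\alpha_{i,A}(z_A)$. Therefore
\[
J(s)=\sum_{A\neq\emptyset}\ \sum_{i:\,A\subseteq N_i}\int_\R\alpha_{i,A}\Bigl(\bigl(s_j(t-\tau(j,i))\bigr)_{j\in A}\Bigr)\,dt,
\]
where every integrand vanishes for large $|t|$. Fix $A$ and an agent $k\in A$. If $A\subseteq N_i$, then \eqref{eq:additive} gives $\tau(j,i)=\tau(j,k)+\tau(k,i)$ for all $j\in A$. Shifting $t$ by $\tau(k,i)$ turns the argument of $\alpha_{i,A}$ into $(s_j(t-\tau(j,k)))_{j\in A}$, which is the same for all such $i$. By \eqref{eq:components}, the inner sum is zero.

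\smallskip
\noindent\emph{Step 2: concatenation.}
Suppose that one history in $T$ ends at the decision at which another begins. Run the second after the first, with a pause longer than every delay. Since $\alpha$ vanishes at constant profiles, the values add. Concatenating three waves and applying Step~1 gives $w(a,b)+w(b,c)+w(c,a)=0$. As $w(a,a)=0$, it follows that $w(b,a)=-w(a,b)$. Finally, let $s$ be any history from $a$ to $b$. Appending the wave from $b$ to $a$ gives $J(s)+w(b,a)=0$.
\end{proof}

The next proof uses the nerve theorem in the following form \citep{borsuk,bkrr}. For a finite family of non-empty compact convex sets in a Euclidean space, the simplicial complex of subfamilies with a common point is homotopy equivalent to the union of the sets.

\begin{lemma}\label{lem:utility}
There are vectors $u_d\in\R^\Theta$, $d\in B$, with the following properties.
\begin{enumerate}
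\item[\textnormal{(i)}] $u_b-u_a=w(a,b)$ whenever $\{a,b\}$ is touching.
\item[\textnormal{(ii)}] $u_b-u_a\in C_b^*$ for all $a,b\in B$.
\item[\textnormal{(iii)}] For each $b\in B$, the class $B':=\{d\in B:u_d=u_b\}$ is convex, and
\[
C_{B'}=\{m\in C_B:u_b\cdot m\geq u_a\cdot m\text{ for all }a\in B\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each touching set, choose a common point of its cones in $\inte C_B$. Let $Q\subseteq\inte C_B$ be the convex hull of these finitely many points. The compact convex sets $C_d\cap Q$, $d\in B$, cover $Q$, and a subfamily has a common point exactly when its index set is touching. By the nerve theorem, the complex of touching sets is contractible. By Lemma~\ref{lem:value}, $w$ is a $1$-cocycle on this complex. It is therefore a coboundary, which is (i).

(ii) Let $a\neq b$, $q\in\inte C_a$ and $p\in\inte C_b$. The cones meet the segment $[q,p]\subseteq\inte C_B$ in closed intervals. Subdivide the segment at their endpoints, obtaining distinct points $q=q_0,q_1,\ldots,q_{r+1}=p$ in this order. Each piece $[q_t,q_{t+1}]$ lies in some cone $C_{d_t}$ with $d_t\in B$, and $d_0=a$ and $d_r=b$. For $1\leq t\leq r$, the set $\{d_{t-1},d_t\}$ is touching at $q_t$. By (i) and \eqref{eq:wave}, the form $u_{d_t}-u_{d_{t-1}}$ is non-negative on $C_{d_t}$ and non-positive on $C_{d_{t-1}}$. It thus vanishes at $q_t$ and is non-negative at $q_{t+1}$, and hence it is non-negative at $p$. Summing over $t$ gives $(u_b-u_a)\cdot p\geq0$. Since $\inte C_b$ is dense in $C_b$, (ii) follows.

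(iii) Let $C$ be the closed convex cone on the right-hand side. By (ii), $C_{B'}\subseteq C$. If $a\in B\setminus B'$, the non-zero form $u_b-u_a$ is positive on $\inte C$ and, by (ii), non-positive on $C_a$. Hence $\inte C\subseteq C_{B'}$. Taking closures gives $C=C_{B'}$.
\end{proof}

\begin{lemma}\label{lem:strict}
If the clock is strict and the vectors $u_d$ of Lemma~\ref{lem:utility} are all equal, then $\alpha=0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:value} and \ref{lem:utility}(i), every history in a touching set has value zero. Fix an agent $i$ and a touching $z\in B^{N_i}$. Let $p\in\inte C_B$ be common to the cones of the values of $z$, and put $T:=\{d\in B:p\in C_d\}$. The cones $C_c$, $c\in T$, cover a neighborhood of $p$.

For a history $s$ in $T$ and a time $r$, let
\[
\beta(r):=\sum_{k\in I}\int_{-\infty}^r\alpha_k(z_k^s(t))\,dt.
\]
Given $c\in T$, let $s'$ agree with $s$ before time $r$ and equal $c$ from then on. Before $r$, each agent sees the same profiles under $s'$ as under $s$, since delays are non-negative. From $r$ on, her own decision is $c$. Hence $0=J(s')\in\beta(r)+C_c^*$. As $c\in T$ was arbitrary, $\beta(r)$ is non-positive on a neighborhood of $p$. It vanishes at $p$ by Lemma~\ref{lem:tight}, so $\beta(r)=0$ for every $r$. The right derivative at $r=0$ gives
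\begin{equation}\label{eq:instant}
\sum_{k\in I}\alpha_k(z_k^s(0))=0.
\end{equation}

Because the clock is strict, we can choose $s$ so that $s_k(0)=z_i$ for all $k\in I$ and $s_j(-\tau(j,i))=z_j$ for all $j\in S(i)$. Then every term of \eqref{eq:instant} lies in $C_{z_i}^*$, so every term is zero. The term of agent $i$ is $\alpha_i(z)$.
\end{proof}

\subsection{The twisted rule}\label{sec:twist}

Define an antisymmetric function $\psi:D\times D\to\R^\Theta$ for the rule $\varphi_\rho$ by
\[
\psi(*,d):=\ell_d,\qquad\psi(d+1,d):=\rho\ell_d-\ell_{d+1}\qquad(d=0,1,2).
\]
Then $C_c=\{p:\psi(e,c)\cdot p\geq0\text{ for all }e\in D\}$ for each $c\in D$, and $\varphi_\rho(p)$ is the first element of $\Phi(p)$ in the order $*,0,1,2$. Put $\delta(a,b,c):=\psi(a,b)+\psi(b,c)+\psi(c,a)$.

\begin{lemma}\label{lem:twist}
Let $p\in C_c$ be a belief.
\begin{enumerate}
\item[\textnormal{(i)}] If $\psi(e,c)\cdot p=0$, then $p\in C_e$.
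\item[\textnormal{(ii)}] Let $c\in Y\subseteq D$ and $G:=\sum_{e\in Y}\psi(e,c)\cdot p$. Then $|\delta(a,a',a'')\cdot p|\leq\rho(\rho-1)G$ for all $a,a',a''\in Y$.
\end{enumerate}
Moreover, if $\rho>1$, no lexicographic expected utility rule coincides with $\varphi_\rho$ away from ties.
\end{lemma}

\begin{proof}
Write $r_d:=\ell_d\cdot p$, so that $r_0+r_1+r_2=-1$.

(i) Let $e\neq c$. If one of $c$ and $e$ is $*$, then the other is a project with zero return and no return is positive, so $p$ lies in both cones. If both are projects, then $r_c,r_e\geq0$ and the third return is negative. All three inequalities defining $C_e$ then hold.

(ii) Every term of $G$ is non-negative. The function $\delta$ is alternating, and
\[
\delta(*,d+1,d)\cdot p=(\rho-1)r_d,\qquad\delta(2,1,0)\cdot p=-(\rho-1).
\]
It suffices to show that $|r_d|\leq\rho G$ if $*,d\in Y$, and that $G\geq1$ if $0,1,2\in Y$.

Suppose that $*,d\in Y$. If $c=*$ or $c=d$, then $|r_d|$ is a term of $G$. If $d=c+1$, then $r_d=\rho r_c-\psi(d,c)\cdot p$. If $d=c-1$, then $r_d=(r_c-\psi(d,c)\cdot p)/\rho$. In these two cases $r_c$ and $\psi(d,c)\cdot p$ are distinct terms of $G$, so $|r_d|\leq\rho G$.

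Suppose that $0,1,2\in Y$. If $c=*$, then $G=-r_0-r_1-r_2=1$. Otherwise $r_c\geq0$, and
\[
G\geq\psi(c+1,c)\cdot p+\rho^{-1}\psi(c-1,c)\cdot p\geq-r_{c+1}-r_{c-1}=1+r_c\geq1.
\]

For the last claim, suppose that such a rule exists, with utilities in $\R^L$. Let $(u_d)_{d\in D}$ be the first of the $L$ utilities that depends on the decision. By continuity, $u_c-u_e\in C_c^*$ for all $c$ and $e$. Any two of the four regions share a segment of beliefs, so $u_c-u_e$ is a multiple of $\psi(e,c)$. Write $u_d-u_*=k_d\ell_d$. Then $k_d\ell_d-k_{d+1}\ell_{d+1}$ is a multiple of $\rho\ell_d-\ell_{d+1}$. The $\ell_d$ are linearly independent, so $k_d=\rho k_{d+1}$ for each $d$. As $\rho>1$, all $k_d$ vanish. Thus $u_d$ does not depend on $d$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
(iii) $\Rightarrow$ (i): maximizers are unique, so Lemma~\ref{lem:imitation} gives $x_j=x_i$ along every link of a steady state. The implication (i) $\Rightarrow$ (ii) is immediate.

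(ii) $\Rightarrow$ (iii): there is no balanced list with $\varphi(m_k)=d_k$ for all $k$. For otherwise, take the weighting given by Lemma~\ref{lem:cycle} on a long enough cycle. By Lemma~\ref{lem:convex}, $\varphi(P_i(z))=z_i$ whenever $P_i(z)\neq0$. Lemma~\ref{lem:weighting} then yields a steady state with disagreement. When $D$ is finite, this argument works on any one cycle with $n\geq|D|$.

Let $V$ be the real vector space with basis $\{u(d,\theta):d\in D,\ \theta\in\Theta\}$. Let $K$ be the set of non-empty finite sums of vectors
\[
\sum_\theta m(\theta)\bigl(u(\varphi(m),\theta)-u(e,\theta)\bigr),\qquad m\in\R_+^\Theta\setminus\{0\},\quad e\neq\varphi(m).
\]
The set $K$ is closed under addition and under multiplication by positive scalars. It does not contain $0$, because a sum equal to zero would give a balanced list of the kind just excluded. By Zorn's lemma, $K$ lies in a maximal set $K'\subseteq V$ with these three properties. If $v\neq0$ and $-v\notin K'$, then
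\[
K'\cup\{k+tv:k\in K'\cup\{0\},\ t>0\}
\]
has the same three properties, so $v\in K'$ by maximality. Hence $K'$ is the set of positive elements of a total order that makes $V$ an ordered vector space. Since $K\subseteq K'$, the decision $\varphi(p)$ is the unique maximizer of expected utility at every $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:priorfree}]
(ii) $\Rightarrow$ (i): let $\Theta=\Omega$, and let $\varphi$ maximize the expectation of $u$, with ties broken by a fixed priority order. Under the uniform prior on $\Omega\times\{1,\ldots,r\}$, the decision function induced by $\varphi$ replicates $f$. It ensures consensus by Theorem~\ref{thm:rules}.

(i) $\Rightarrow$ (ii): condition (ii) is a finite system of strict homogeneous linear inequalities in $u$ with integer coefficients. Suppose that it has no solution. By Gordan's theorem, some non-zero combination of the inequalities with non-negative integer multipliers has left-hand side identically zero. With $\Theta=\Omega$, this is a balanced list in which $m_k$ is the indicator vector of an event $E_k$ and $d_k=f(E_k)$. Take an integer-valued weighting $P$ from Lemma~\ref{lem:cycle}, and choose $r\geq\sum_xP(x)(\omega)$ for all $\omega$.

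For each $x$ and $\omega$, label $P(x)(\omega)$ of the $r$ copies of $\omega$ with the profile $x$, using each copy at most once. For agent $i$ and $z\in D^{N_i}$, consider the copies whose labels restrict to $z$. Their numbers form the vector $P_i(z)$, a sum of indicator vectors of events $E_k$ with $f(E_k)=z_i$. These copies can therefore be divided into sets that project one-to-one onto such events. Make these sets cells of $\Pi_i$, and make every unlabeled copy a singleton cell for all agents.

Under any decision function that replicates $f$, agent $i$ chooses $x_i$ at a copy labeled $x$, and chooses $f(\{\omega\})$ at an unlabeled copy of $\omega$. Hence \eqref{eq:rest} holds. Some label is non-constant, so consensus fails on the cycle, and (i) is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
(i) An expected utility rule ensures local indifference by Lemma~\ref{lem:imitation}. Conversely, suppose that $\varphi$ ensures local indifference on $g$.

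\smallskip
\noindent\emph{Step 1: a trade that vanishes only at constant profiles.}
Let $\mathcal F$ be the polyhedral cone of weightings $P$ with $P_i(z)\in C_{z_i}$ for all $i$ and $z$. By Lemma~\ref{lem:weighting} and local indifference, $P\in\mathcal F$ implies $P_i(z)\in C_{z_j}\cap C_{z_i}$ for all $j\in S(i)$. Put
\[
\alpha_i^0(z):=\sum_{j\in S(i)}v(z_j,z_i)\in C_{z_i}^*.
\]
This vector is non-zero whenever $z$ is non-constant, and $\sum_{i,z}\alpha_i^0(z)\cdot P_i(z)=0$ on $\mathcal F$. By Farkas' lemma, the negative of this linear function of $P$ is a non-negative combination of the inequalities defining $\mathcal F$. That is, there are $\alpha_i^1(z)\in C_{z_i}^*$ and $\sigma(x)\in\R_+^\Theta$ with
\[
-\sum_i\alpha_i^0(x_{N_i})=\sigma(x)+\sum_i\alpha_i^1(x_{N_i})\qquad\text{for all }x\in D^I.
\]
Restricted to touching profiles, $\alpha:=\alpha^0+\alpha^1$ is a trade on $D$. It is non-zero at every non-constant profile.

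\smallskip
\noindent\emph{Step 2: the utility.}
Take a clock with $\tau(j,i)>0$ on some link $j\to i$. Let $\{a,b\}$ be a touching pair. At time $0$ of the wave from $a$ to $b$, agent $i$ has switched to $b$ but still sees $a$ from $j$. By Step~1 and \eqref{eq:wave}, $w(a,b)\neq0$. Let $(u_d)$ be given by Lemma~\ref{lem:utility}. A class with two or more decisions would be convex and so would contain a pair that is touching in that class, and hence in $D$. This contradicts $u_b-u_a=w(a,b)\neq0$. Every class is therefore a singleton, and Lemma~\ref{lem:utility}(iii) says that $\Phi(p)=\argmax_du_d\cdot p$ for all $p$.

\smallskip
(ii) Consider the antisymmetric functions $\tau$ that satisfy \eqref{eq:additive}. Their restrictions to the links form a subspace that meets the non-negative orthant only at $0$. By Stiemke's theorem, some vector $\lambda$ with $\lambda_{ji}>0$ on every link is orthogonal to this subspace. A linear function that vanishes on the common kernel of finitely many others is a linear combination of them. Hence there are real numbers $\gamma_{kabc}$ such that, for \emph{every} antisymmetric $\tau$,
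\begin{equation}\label{eq:filling}
\sum_{k\in I}\sum_{j\in S(k)}\lambda_{jk}\tau(j,k)=\sum_{k\in I}\sum_{a,b,c\in N_k}\gamma_{kabc}\bigl(\tau(a,b)+\tau(b,c)+\tau(c,a)\bigr).
\end{equation}
Let $\rho>1$ satisfy $\rho(\rho-1)\sum|\gamma_{kabc}|<\min\lambda_{jk}$, and take a free steady state of $\varphi_\rho$. At each $\omega$, apply \eqref{eq:filling} with $\tau(j,i)$ equal to the $\boldsymbol\theta(\omega)$-coordinate of $\psi(x_j(\omega),x_i(\omega))$. Take expectations, conditioning the terms with index $k$ on $\Pi_k$. By \eqref{eq:rest},
\[
\mathbb E\sum_k\sum_{j\in S(k)}\lambda_{jk}\,\psi(x_j,x_k)\cdot p_k=\mathbb E\sum_k\sum_{a,b,c\in N_k}\gamma_{kabc}\,\delta(x_a,x_b,x_c)\cdot p_k.
\]
Let $G_k:=\sum_{j\in S(k)}\psi(x_j,x_k)\cdot p_k$, a sum of non-negative terms. The left-hand side is at least $(\min\lambda_{jk})\sum_k\mathbb EG_k$. Lemma~\ref{lem:twist}(ii), applied with $Y=\{x_j:j\in N_k\}$, shows that the right-hand side is at most $\rho(\rho-1)(\sum|\gamma_{kabc}|)\sum_k\mathbb EG_k$. Hence $G_k=0$ at every state, and local indifference follows from Lemma~\ref{lem:twist}(i).

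A steady state is also a free steady state, and in it $x_k$ is the first element of $\Phi(p_k)$ in the order $*,0,1,2$. By local indifference, $x_k$ weakly precedes $x_j$ along every link $j\to k$. Strong connectedness gives consensus. The final assertion follows from the last claim of Lemma~\ref{lem:twist}, since an expected utility rule with a priority order added is lexicographic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:winding}]
(ii) $\Rightarrow$ (i): a tie-free steady state of $\varphi$ is a steady state of the lexicographic rule, so Theorem~\ref{thm:rules} applies.

(i) $\Rightarrow$ (ii): a tie-free steady state on a quotient of $g$ gives one on $g$, in which each agent has the partition of her group. So (i) passes to quotients, and we may assume that $g$ has a strict clock.

\smallskip
\noindent\emph{Step 1: every convex $B$ with $|B|\geq2$ carries a non-zero trade.}
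Let $X$ be the set of touching profiles in $B^I$. It contains a non-constant profile. Every touching $z\in B^{N_i}$ extends to an element of $X$, by assigning $z_i$ to the remaining agents. Consider the weightings supported on $X$ with $P(x)\in\inte C_B$ for all $x\in X$. Their families of marginals $(P_i(z))$, indexed by the agents $i$ and the touching $z\in B^{N_i}$, form a non-empty convex set $\mathcal A$. Let $\mathcal B:=\prod_{i,z}\inte C_{z_i}$.

By Lemma~\ref{lem:weighting}, a point of $\mathcal A\cap\mathcal B$ would give a tie-free steady state with disagreement. The two sets are therefore disjoint. Both are convex and invariant under positive scaling, so some non-zero $\alpha=(\alpha_i(z))$ is non-positive on $\mathcal A$ and non-negative on $\mathcal B$. The second inequality gives $\alpha_i(z)\in C_{z_i}^*$. The first reads
\[
\sum_{x\in X}P(x)\cdot\sum_i\alpha_i(x_{N_i})\leq0\qquad\text{for all }P\in(\inte C_B)^X,
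\]
and gives $\sum_i\alpha_i(x_{N_i})\in-C_B^*$ for each $x\in X$. Thus $\alpha$ is a trade.

\smallskip
\noindent\emph{Step 2: recursion.}
We claim that every convex $B$ has utilities $u^1,\ldots,u^L:B\to\R^\Theta$ with the following property. Any distinct $d,e\in B$ are distinguished by one of the utilities, and the first $u^k$ that distinguishes them satisfies $u_d^k-u_e^k\in C_d^*$.

We use induction on $|B|$, the case $|B|=1$ being trivial. For $|B|\geq2$, apply Lemma~\ref{lem:utility} to the trade from Step~1, and let $u^1$ be the resulting utility. It is not constant, by Lemma~\ref{lem:strict}. Its classes are therefore convex proper subsets of $B$. Define $u^2,u^3,\ldots$ on each class by the induction hypothesis, padding with zeros so that all classes have the same number of levels. Lemma~\ref{lem:utility}(ii) gives the property for decisions in different classes, and the induction hypothesis gives it within a class.

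\smallskip
\noindent\emph{Step 3: the lexicographic rule.}
Take $B=D$. Append a last utility that does not depend on $\theta$ and takes distinct values at distinct decisions. Lexicographic maximizers are then unique at every belief, and they define a rule $\varphi'$.

Let $p$ not be a tie, let $d=\varphi(p)$, and let $e\neq d$. Put $v:=u_d^k-u_e^k$, where $u^k$ is the first utility that distinguishes $d$ from $e$. This non-zero form is non-negative on $C_d$ and non-positive on $C_e$, so $v\cdot m<0$ for $m\in\inte C_e$. Since $p$ lies in no cone other than $C_d$, we have $p+\varepsilon m\in C_d$ for small $\varepsilon>0$. Hence $v\cdot p\geq-\varepsilon\,v\cdot m>0$. Thus $d$ is lexicographically better than $e$ at $p$, and $\varphi'(p)=\varphi(p)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aumann(1976)]{aumann} Aumann, R.~J. (1976). Agreeing to disagree. \emph{Annals of Statistics} 4, 1236--1239.

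\bibitem[Bacharach(1985)]{bacharach} Bacharach, M. (1985). Some extensions of a claim of Aumann in an axiomatic model of knowledge. \emph{Journal of Economic Theory} 37, 167--190.

\bibitem[Bauer et~al.(2023)]{bkrr} Bauer, U., M. Kerber, F. Roll, and A. Rolle (2023). A unified view on the functorial nerve theorem and its variations. \emph{Expositiones Mathematicae} 41.

\bibitem[Borsuk(1948)]{borsuk} Borsuk, K. (1948). On the imbedding of systems of compacta in simplicial complexes. \emph{Fundamenta Mathematicae} 35, 217--234.

\bibitem[Cave(1983)]{cave} Cave, J.~A.~K. (1983). Learning to agree. \emph{Economics Letters} 12, 147--152.

\bibitem[Crescenzi(2022)]{crescenzi} Crescenzi, M. (2022). Learning to agree over large state spaces. \emph{Journal of Mathematical Economics} 100, 102654.

\bibitem[De~Loera et~al.(2010)]{drs} De~Loera, J.~A., J. Rambau, and F. Santos (2010). \emph{Triangulations: Structures for Algorithms and Applications}. Springer.

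\bibitem[Gale and Kariv(2003)]{gk} Gale, D., and S. Kariv (2003). Bayesian learning in social networks. \emph{Games and Economic Behavior} 45, 329--346.

\bibitem[Geanakoplos and Polemarchakis(1982)]{gp} Geanakoplos, J.~D., and H.~M. Polemarchakis (1982). We can't disagree forever. \emph{Journal of Economic Theory} 28, 192--200.

\bibitem[Green and Osband(1991)]{go} Green, E.~J., and K. Osband (1991). A revealed preference theory for expected utility. \emph{Review of Economic Studies} 58, 677--695.

\bibitem[Hausner and Wendel(1952)]{hw} Hausner, M., and J.~G. Wendel (1952). Ordered vector spaces. \emph{Proceedings of the American Mathematical Society} 3, 977--982.

\bibitem[Jaume and Rote(2016)]{jr} Jaume, R., and G. Rote (2016). Recursively-regular subdivisions and applications. \emph{Journal of Computational Geometry} 7. arXiv:1310.4372.

\bibitem[Krasucki(1996)]{krasucki} Krasucki, P. (1996). Protocols forcing consensus. \emph{Journal of Economic Theory} 70, 266--272.

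\bibitem[Lambert and Shoham(2009)]{ls} Lambert, N., and Y. Shoham (2009). Eliciting truthful answers to multiple-choice questions. \emph{Proceedings of the 10th ACM Conference on Electronic Commerce}, 109--118.

\bibitem[M\'enager(2006)]{menager} M\'enager, L. (2006). Consensus, communication and knowledge: An extension with Bayesian agents. \emph{Mathematical Social Sciences} 51, 274--279.

\bibitem[Morris(1994)]{morris} Morris, S. (1994). Trade with heterogeneous prior beliefs and asymmetric information. \emph{Econometrica} 62, 1327--1347.

\bibitem[Mueller-Frank(2013)]{mf} Mueller-Frank, M. (2013). A general framework for rational learning in social networks. \emph{Theoretical Economics} 8, 1--40.

\bibitem[Parikh and Krasucki(1990)]{pk} Parikh, R., and P. Krasucki (1990). Communication, consensus, and knowledge. \emph{Journal of Economic Theory} 52, 178--189.

\bibitem[Pivato(2013)]{pivato} Pivato, M. (2013). Variable-population voting rules. \emph{Journal of Mathematical Economics} 49, 210--221.

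\bibitem[Rosenberg et~al.(2009)]{rsv} Rosenberg, D., E. Solan, and N. Vieille (2009). Informational externalities and emergence of consensus. \emph{Games and Economic Behavior} 66, 979--994.

\bibitem[Saks and Yu(2005)]{sy} Saks, M., and L. Yu (2005). Weak monotonicity suffices for truthfulness on convex domains. \emph{Proceedings of the 6th ACM Conference on Electronic Commerce}, 286--293.

\bibitem[Samet(1998)]{samet} Samet, D. (1998). Common priors and separation of convex sets. \emph{Games and Economic Behavior} 24, 172--174.

\bibitem[Scott(1964)]{scott} Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1, 233--247.

\bibitem[Sugiura(2026)]{sugiura} Sugiura, S. (2026). Learning to agree under pseudo-reciprocity. arXiv:2608.22234.

\end{thebibliography}

\end{document}
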